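\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{Signs of Chow Polynomials of Eulerian Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chow polynomials first arose as Hilbert series of Chow rings of matroids and were later defined for any poset equipped with a kernel. Ferroni, Matherne, and Vecchi asked whether the Chow polynomial of an Eulerian poset always has nonnegative coefficients. We prove that it does not. Counterexamples exist in every odd rank at least seven, and in these ranks we determine exactly which coefficients can be negative. In contrast, we prove that the cubic coefficient is positive for every Eulerian poset of even rank at least four.
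\end{abstract}

\maketitle

\section{Introduction}

The Chow ring of a matroid was introduced by Feichtner and Yuzvinsky \cite{FY}, and it satisfies the K\"ahler package by work of Adiprasito-Huh-Katz \cite{AHK}. Its Hilbert series can be computed from the lattice of flats by a recursion involving only characteristic polynomials. Ferroni-Matherne-Vecchi \cite{FMV} showed that this recursion makes sense for any poset\footnote{Every poset in this article is finite.} with a kernel in the sense of Stanley \cite{Sta92}, and they called its solution the \emph{Chow function}. These polynomials are always palindromic, and one would like to know when they retain the positivity of a Hilbert series.

Eulerian posets carry a particularly simple kernel, and here the Chow polynomial is the $h$-polynomial of the order complex \cite[Section 5]{FMV}. Under topological hypotheses much is known. The coefficients are nonnegative when the poset is Cohen-Macaulay, and in this case Karu's theorem on the $\mathbf{cd}$-index \cite{Karu} shows that the polynomial is even $\gamma$-positive. Faustini-Ferroni-Piazza \cite{FFP} recently proved $\gamma$-positivity for the augmented Chow polynomials of polytopes. For general Eulerian posets, Ferroni-Matherne-Vecchi observed that unimodality can fail, and they asked whether the coefficients are at least nonnegative \cite[Question 5.5]{FMV}. The question is recorded as open by Ferroni-Riccardi \cite{FR}.

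The linear inequalities satisfied by flag numbers of graded posets were determined by Billera and Hetyei \cite{BiH}, who described them in terms of \emph{interval systems}. Bayer and Hetyei \cite{BH1,BH2} adapted this theory to Eulerian posets, and Bayer \cite{Bay} used their constructions to show that most coefficients of the $\mathbf{cd}$-index can have either sign.\footnote{This does not decide the question above, since a coefficient of the Chow polynomial is a positive combination of many coefficients of the $\mathbf{cd}$-index.} We begin by writing the Chow polynomial of an Eulerian poset as a positive combination of polynomials attached to interval systems, and we compute the cubic coefficient of each of these. The formula singles out the systems for which this coefficient is negative.

We apply the formula to answer the question of Ferroni-Matherne-Vecchi in the negative. In each odd rank at least seven, every coefficient other than the first three and the last three is negative for some Eulerian poset, while the remaining six are always positive. The posets which we use belong to a family constructed by Bayer and Hetyei; our contribution here is to locate the members with a negative coefficient.

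Even rank behaves differently. Interval systems with a negative cubic coefficient still exist, but we prove that the Euler relations force their contribution to be cancelled. Hence the cubic coefficient can be negative exactly in the odd ranks at least seven, and the original question has a positive answer in rank eight. We do not determine the signs of the remaining coefficients in even rank at least ten.

\section{Eulerian Posets and Interval Systems}

This section recalls Eulerian posets, their Chow polynomials, and interval systems. We prove Proposition \ref{average}, a form of a chain decomposition due to Billera-Hetyei and Bayer-Hetyei. We finish with Proposition \ref{cubic}, which computes the cubic coefficient attached to an interval system. Throughout, $[n]=\{1,\ldots,n\}$, and for integers $i,j$ we write $[i,j]=\{i,\ldots,j\}$, which is empty if $i>j$.

\begin{defn}
Let $\cP$ be a graded poset with minimum $\hat0$, maximum $\hat1$, and rank function $\rho$, where $\rho(\hat0)=0$ and $\rho(\hat1)=n+1$. We say that $\cP$ has \emph{rank} $n+1$. The poset $\cP$ is \emph{Eulerian} if for all $x<y$,
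\begin{equation}\label{euler}
\sum_{x\leq z\leq y}(-1)^{\rho(z)}=0.
\end{equation}
For $S\subseteq[n]$, the \emph{flag number} $f_S$ is the number of chains in $\cP$ whose set of ranks is $S$. We set
$$\beta_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}f_T.$$
\end{defn}

We omit braces in subscripts, writing $f_j$ and $f_{jk}$. By (\ref{euler}), an interval of rank two in an Eulerian poset has exactly two atoms, so every interval of rank at least two has at least two atoms.

\begin{defn}\cite{FMV}
Let $\cP$ be an Eulerian poset. Define polynomials $H_{xy}(t)$ for $x\leq y$ by $H_{xx}(t)=1$ and
$$H_{xy}(t)=\sum_{x<z\leq y}(t-1)^{\rho(z)-\rho(x)-1}H_{zy}(t)\qquad\text{for } x<y.$$
The \emph{Chow polynomial} of $\cP$ is $H_\cP(t)=H_{\hat0\hat1}(t)$.\footnote{It is called the $\eps$-Chow polynomial in \cite{FMV}, after the kernel $(t-1)^{\rho(y)-\rho(x)}$.} We denote the coefficient of $t^k$ in $H_\cP(t)$ by $h_k(\cP)$.
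\end{defn}

\begin{lem}\label{flagform}\cite[Section 5]{FMV}
Let $\cP$ be an Eulerian poset of rank $n+1$. Then $h_k(\cP)=h_{n-k}(\cP)$, and
$$H_\cP(t)=\sum_{S\subseteq[n]}f_S\,t^{|S|}(1-t)^{n-|S|}=\sum_{S\subseteq[n]}\beta_S\,t^{|S|}.$$
\end{lem}

\begin{proof}
Iterating the recursion gives $H_\cP(t)=\sum_S f_S(t-1)^{n-|S|}$. Therefore both sums in the statement are equal to $t^nH_\cP(1/t)$. Every Eulerian poset satisfies $\beta_S=\beta_{[n]\setminus S}$ \cite[Section 3.16]{EC1}, so this polynomial is palindromic and agrees with $H_\cP(t)$.
\end{proof}

\begin{defn}
An \emph{interval system} on $[n]$ is a set $\cI$ of nonempty intervals $[i,j]\subseteq[n]$. A set $S\subseteq[n]$ \emph{blocks} $\cI$ if it meets every member of $\cI$. Let $F_S=F_S(\cI)$ be $1$ if $S$ blocks $\cI$ and $0$ otherwise. We define
$$H_\cI(t)=\sum_{S\subseteq[n]}F_S\,(2t)^{|S|}(1-t)^{n-|S|},$$
and we denote its coefficients by $h_k(\cI)$.
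\end{defn}

Expanding the powers of $1-t$ gives $h_k(\cI)=\sum_{|S|=k}\beta_S(\cI)$, where
\begin{equation}\label{betaI}
\beta_S(\cI)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,2^{|T|}F_T.
\end{equation}

\begin{ex}\label{empty}
Every set blocks the empty system, so $H_\emptyset(t)=(1+t)^n$. It is the only system with $F_\emptyset=1$.
\end{ex}

The next statement comes from the first atom labelings of Billera-Hetyei, in the version for thick posets developed by Bayer-Hetyei. We include the short proof.

\begin{prop}\label{average}\cite{BiH}\cite{BH2}
Let $\cP$ be an Eulerian poset of rank $n+1$. One can assign an interval system $\cI(C)$ on $[n]$ to each maximal chain $C$ of $\cP$ so that for every $S\subseteq[n]$,
\begin{equation}\label{decomp}
2^{n-|S|}f_S=\sum_C F_S(\cI(C)).
\end{equation}
In particular, exactly $2^n$ of the systems $\cI(C)$ are empty, and $2^nH_\cP(t)=\sum_C H_{\cI(C)}(t)$.
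\end{prop}

\begin{proof}
Fix a total order on $\cP$. For a maximal chain $C=\{x_0<\cdots<x_{n+1}\}$, let $\cI(C)$ consist of the intervals $[i,j]\subseteq[n]$ such that $x_i$ is not one of the first two atoms of $[x_{i-1},x_{j+1}]$.

Fix $S$, and for $i\in[n]\setminus S$ let $i^+$ be the smallest element of $S\cup\{n+1\}$ which is greater than $i$. If $x_i$ is one of the first two atoms of $[x_{i-1},x_{i^+}]$, then it is also one of the first two atoms of $[x_{i-1},x_{j+1}]$ for $i\leq j<i^+$, because the latter interval has fewer atoms. Hence $S$ blocks $\cI(C)$ if and only if, for every $i\in[n]\setminus S$, the element $x_i$ is one of the first two atoms of $[x_{i-1},x_{i^+}]$.

Given a chain with rank set $S$, we construct all such extensions $C$ by choosing the missing elements $x_i$ in increasing order of $i$. The interval $[x_{i-1},x_{i^+}]$ has rank at least two, so there are exactly two choices at each step. This proves (\ref{decomp}). The last two claims follow from the case $S=\emptyset$ and from Lemma \ref{flagform}.
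\end{proof}

\begin{cor}\label{low}
If $\cP$ is an Eulerian poset of rank $n+1$, then $h_k(\cP)\geq\binom nk$ for $k\leq2$.
\end{cor}

\begin{proof}
Let $\cI$ be nonempty. By (\ref{betaI}) we have $\beta_\emptyset(\cI)=0$, $\beta_j(\cI)=2F_j$, and $\beta_{jk}(\cI)=4F_{jk}-2F_j-2F_k$. These are nonnegative, since a superset of a blocking set is blocking. Now apply Proposition \ref{average} and Example \ref{empty}.
\end{proof}

To describe the cubic coefficient we associate a graph to an interval system.

\begin{defn}\label{graph}
Let $\cI$ be a nonempty interval system on $[n]$. Let $p$ be the largest left endpoint and $r$ the smallest right endpoint of a member of $\cI$. The \emph{core} of $\cI$ is $K=[p,r]$, which is the intersection of its members. The \emph{graph} of $\cI$ has vertex set $[n]\setminus K$, and its edges are the pairs of vertices which block $\cI$. We write $X_k$ for the set of neighbors of a vertex $k$, and $u$ for the number of triples of vertices which span exactly one edge.

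When $K\neq\emptyset$, we call the vertices $j<p$ \emph{left} and the vertices $k>r$ \emph{right}. In this case we set
$$b=|K|,\qquad m=n-b,\qquad D=(n-r)-(p-1),$$
and we let $z$ be the number of nonadjacent pairs consisting of a left vertex and a right vertex.
\end{defn}

\begin{lem}\label{shape}
Let $\cI$ be a nonempty interval system.
\begin{enumerate}
\item\label{shape1} If $K=\emptyset$, then every edge joins $[1,r]$ to $[p,n]$, and these two sets are disjoint.
\item\label{shape2} If $K\neq\emptyset$, then every edge joins a left vertex to a right vertex, and a set of vertices blocks $\cI$ if and only if it contains an edge. Moreover, $K\cup X_k$ is an interval for every vertex $k$.
\end{enumerate}
\end{lem}

\begin{proof}
A blocking set meets a member with right endpoint $r$ and a member with left endpoint $p$. If $K=\emptyset$ then $r<p$, which gives (\ref{shape1}).

If $K\neq\emptyset$, the same observation shows that a blocking set $S$ of vertices contains a left vertex and a right vertex. Every member of $\cI$ is an interval containing $K$. Thus if it contains a left vertex $j$, it contains all left vertices greater than $j$, and similarly on the right. It follows that the largest left vertex and the smallest right vertex of $S$ form an edge. It also follows that an edge remains an edge when an endpoint is moved toward $K$, which is the last claim.
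\end{proof}

\begin{prop}\label{cubic}
Let $\cI$ be a nonempty interval system on $[n]$.
\begin{enumerate}
\item\label{cubic1} If $K=\emptyset$, then $h_1(\cI)=0$ and $h_3(\cI)\geq4u$.
\item\label{cubic2} If $K\neq\emptyset$, then $h_1(\cI)=2b$ and
$$h_3(\cI)=2\binom b3+b(D^2-m)+4(bz+u).$$
\end{enumerate}
\end{prop}

\begin{proof}
We have $F_j=1$ exactly when $j\in K$, which gives the values of $h_1(\cI)$. For a triple $S=\{i,j,k\}$, equation (\ref{betaI}) reads
$$\beta_S(\cI)=8F_{ijk}-4(F_{ij}+F_{ik}+F_{jk})+2(F_i+F_j+F_k).$$
The graph is bipartite by Lemma \ref{shape}, so a triple of vertices spans at most two edges. Its contribution is $0$ if it spans two edges, $4$ if it spans one edge, and $8F_S$ if it spans none. This proves (\ref{cubic1}).

Suppose that $K\neq\emptyset$. By Lemma \ref{shape}, the triples disjoint from $K$ contribute exactly $4u$. A triple inside $K$ contributes $2$, and a triple with two elements in $K$ contributes $0$. A triple with one element in $K$ contributes $-2$ if its other two elements are adjacent, and $2$ otherwise. The number of edges is $(p-1)(n-r)-z=(m^2-D^2)/4-z$, so the triples of the last kind contribute
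$$b\left(2\binom m2-(m^2-D^2)+4z\right)=b(D^2-m)+4bz.$$
Adding the contributions gives (\ref{cubic2}).
\end{proof}

Thus $h_3(\cI)$ is negative when the core is small and nearly central and the graph is complete bipartite. This happens for two intervals which cover $[n]$ and overlap slightly near the middle.

\section{Negative Coefficients}

We now recall a construction of Bayer and Hetyei which approximates certain interval systems by Eulerian posets. We combine it with Proposition \ref{cubic} to prove Theorem \ref{negative}, which answers the question of Ferroni-Matherne-Vecchi. We then bound how negative the cubic coefficient can be.

\begin{defn}\label{construction}\cite{BH1}
Let $n$ be even. An interval system $\cI$ on $[n]$ is \emph{paired} if each of its members is a union of sets of the form $\{2i-1,2i\}$.\footnote{Bayer and Hetyei allow the larger class of \emph{even} interval systems, and they obtain $\cP(\cI,N)$ as the horizontal double of a poset of Billera-Hetyei. The paired systems suffice for us.} For $j\in[n]$, let $\cI_j$ be the set of members of $\cI$ which contain $j$. Given a positive integer $N$, the poset $\cP(\cI,N)$ consists of $\hat0$, $\hat1$, and all triples
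$$(j,\eta,g)\qquad\text{with}\qquad j\in[n],\quad\eta\in\{+,-\},\quad g:\cI_j\rightarrow[N].$$
We declare $(j,\eta,g)<(j',\eta',g')$ when $j<j'$ and the functions $g$ and $g'$ agree on $\cI_j\cap\cI_{j'}$.
\end{defn}

This relation is transitive because an interval which contains $j$ and $j''$ contains everything between them.

\begin{lem}\label{BHlem}\cite{BH1}
Let $\cI$ be a paired interval system on $[n]$. Then $\cP(\cI,N)$ is an Eulerian poset of rank $n+1$ with
$$f_S=2^{|S|}N^{|\{I\in\cI\,:\,I\cap S\neq\emptyset\}|}.$$
Consequently, $N^{-|\cI|}H_{\cP(\cI,N)}(t)$ converges coefficientwise to $H_\cI(t)$ as $N\rightarrow\infty$.
\end{lem}

\begin{proof}
Say that $(j,\eta,g)$ has level $j$, and give $\hat0$ and $\hat1$ the levels $0$ and $n+1$. Let $x<y$ have levels $i$ and $k$, and let $i<j<k$. For an element $(j,\eta,g)$ between $x$ and $y$, the value $g(I)$ is prescribed if $I$ contains $i$ or $k$, and is free otherwise. Hence there are $2N^{\nu_j}$ such elements, where $\nu_j$ counts the members of $\cI_j$ contained in $[i+1,k-1]$. In particular, the poset is graded by level.

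If $\nu_j>0$, then the pair $\{2l-1,2l\}$ containing $j$ lies in $[i+1,k-1]$, and $\nu_{2l-1}=\nu_{2l}$. Therefore $\sum_{i<j<k}(-1)^j(N^{\nu_j}-1)=0$, and
$$\sum_{x\leq w\leq y}(-1)^{\rho(w)}=(-1)^i+2\sum_{i<j<k}(-1)^j+(-1)^k=0.$$

A chain with rank set $S$ amounts to a sign for each element of $S$ together with an element of $[N]$ for each member of $\cI$ meeting $S$. This gives the formula for $f_S$. Thus $N^{-|\cI|}f_S$ converges to $2^{|S|}F_S$, and the last claim follows from Lemma \ref{flagform}.
\end{proof}

\begin{ex}\label{seven}
Let $n=6$ and $\cI=\{[1,4],[3,6]\}$. By Lemmas \ref{flagform} and \ref{BHlem},
$$H_{\cP(\cI,N)}(t)=N^2(1+t)^6-2N(N-1)(1-t)^4(1+t)^2+(N-1)^2(1-t)^6.$$
For $N=6$ we obtain an Eulerian poset of rank seven with $1,12,12,72,72,12,12,1$ elements in its successive ranks. Its Chow polynomial is
$$1+186t+975t^2-20t^3+975t^4+186t^5+t^6.$$
\end{ex}

\begin{thm}\label{negative}
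Let $n$ be even and $0\leq k\leq n$. There exists an Eulerian poset $\cP$ of rank $n+1$ with $h_k(\cP)<0$ if and only if $3\leq k\leq n-3$.
\end{thm}

\begin{proof}
By Lemma \ref{flagform} we may assume that $k\leq n/2$. If $k\leq2$, then $h_k(\cP)>0$ by Corollary \ref{low}.

Suppose that $k\geq3$. Let $n_0=n-2(k-3)$, which is even and at least $6$, and let $a=2\lfloor(n_0-2)/4\rfloor$. Consider the paired system
$$\cI_0=\{[1,a+2],\,[a+1,n_0]\}$$
on $[n_0]$. Its core has two elements and its graph is complete bipartite, so $z=u=0$. We have $D=0$ if $n_0\equiv2\pmod4$, and otherwise $D=2$ and $n_0\geq8$. In both cases Proposition \ref{cubic} gives
$$h_3(\cI_0)=2(D^2-n_0+2)<0.$$

Let $\cI$ be the paired system on $[n]$ obtained from $\cI_0$ by adding the $k-3$ intervals $\{2l-1,2l\}$ contained in $[n_0+1,n]$. A set blocks $\cI$ exactly when it blocks $\cI_0$ and meets each new interval. Hence each new interval multiplies the polynomial by $2(2t)(1-t)+(2t)^2=4t$. Thus $H_\cI(t)=(4t)^{k-3}H_{\cI_0}(t)$ and $h_k(\cI)<0$. By Lemma \ref{BHlem}, we have $h_k(\cP(\cI,N))<0$ for all sufficiently large $N$.
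\end{proof}

A single poset can have many negative coefficients.

\begin{ex}
Let $a\geq2$ be even, $n=2a+2$, and $\cI=\{[1,a+2],[a+1,n]\}$. Inclusion-exclusion gives
$$H_\cI(t)=(1+t)^n+(1-t)^n-2(1-t)^2(1-t^2)^a,$$
so $h_{2j+1}(\cI)=4(-1)^j\binom aj$. For large $N$, the poset $\cP(\cI,N)$ has $h_k<0$ for every $k\leq n$ with $k\equiv3\pmod4$.
\end{ex}

In this example $h_3/h_1$ tends to $-(n-2)/2$. Hence the constant in the following bound is best possible whenever $n\equiv2\pmod4$ and $n\geq6$.

\begin{prop}
Let $n\geq2$ be even and let $\cP$ be an Eulerian poset of rank $n+1$. Then
$$h_3(\cP)-\binom n3\geq-\frac{n-2}2\,\bigl(h_1(\cP)-n\bigr).$$
\end{prop}

\begin{proof}
By Proposition \ref{average}, it suffices to show that $2h_3(\cI)\geq-(n-2)h_1(\cI)$ for every nonempty system $\cI$. We use Proposition \ref{cubic}. The claim is immediate if $K=\emptyset$. Otherwise it is enough to check that $D^2-m\geq-(n-2)$. If $b\geq2$ this holds because $m\leq n-2$. If $b=1$ then $m=n-1$ is odd, hence so is $D$, and $D^2-m\geq1-(n-1)$.
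\end{proof}

\section{Posets of even rank}

Our last goal is Theorem \ref{positive}, which shows that the parity hypothesis in Theorem \ref{negative} cannot be removed. Proposition \ref{average} alone is not enough for this, since for example the system $\{[1,5],[3,7]\}$ on $[7]$ has $h_3=-10$. We will add to $h_3(\cI)$ a correction term which sums to zero over the maximal chains of any Eulerian poset.

\begin{thm}\label{positive}
Let $n\geq3$ be odd and let $\cP$ be an Eulerian poset of rank $n+1$. Then $h_3(\cP)\geq\binom n3$.
\end{thm}

Equality holds for the poset with two elements in each rank $1,\ldots,n$, in which any two elements of different ranks are comparable. Combining Theorem \ref{positive} with Lemma \ref{flagform}, Corollary \ref{low}, and Theorem \ref{negative}, we obtain the following.

\begin{cor}\label{summary}
There exists an Eulerian poset of rank $d$ with $h_3<0$ if and only if $d$ is odd and $d\geq7$. If $\cP$ is Eulerian of rank at most six or of rank eight, then $h_k(\cP)>0$ for all $k$ with $0\leq k\leq\deg H_\cP$.
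\end{cor}

For the rest of the section $n$ is odd. Let $\eps_j=(-1)^{j-1}$, and write $\eps(X)=\sum_{j\in X}\eps_j$ for $X\subseteq[n]$. Note that $\eps([n])=1$, and that $\eps(X)\in\{0,1\}$ whenever $X$ is an initial or a final segment of $[n]$.

\begin{defn}
Let $\cI$ be an interval system on $[n]$ and let $\tau=(n^2-1)/4$. For $k\in[n]$ we define
$$\Phi_k=\sum_{j<k}\eps_jF_{jk}-\sum_{j>k}\eps_jF_{jk},\qquad\Theta=\sum_{j=1}^n\eps_jF_j-F_\emptyset,$$
and
$$\Psi(\cI)=\sum_{k=1}^n(2k-n-1)\Phi_k-\tau\Theta=\sum_{1\leq i<k\leq n}(\Phi_k-\Phi_i)-\tau\Theta.$$
\end{defn}

If $F_k=1$ then $\Phi_k=\eps([1,k-1])-\eps([k+1,n])=0$. It follows that $\Psi(\emptyset)=0$.

\begin{lem}\label{vanish}
Let $\cP$ be an Eulerian poset of rank $n+1$, with the systems $\cI(C)$ of Proposition \ref{average}. Then $\sum_C\Psi(\cI(C))=0$.
\end{lem}

\begin{proof}
Since $n+1$ is even, equation (\ref{euler}) for $[\hat0,\hat1]$ says that $\sum_j\eps_jf_j=2f_\emptyset$. Summing (\ref{euler}) over the intervals $[\hat0,x]$ with $\rho(x)=k$, and then over the intervals $[x,\hat1]$, gives
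$$\sum_{j<k}\eps_jf_{jk}=\bigl(1+(-1)^k\bigr)f_k=\sum_{j>k}\eps_jf_{jk}.$$
By (\ref{decomp}), these identities say that $\Theta$ and each $\Phi_k$ sum to zero over the systems $\cI(C)$.
\end{proof}

\begin{lem}\label{key}
Let $n\geq7$ be odd and let $\cI$ be a nonempty interval system on $[n]$. Then
$$3h_3(\cI)+4\Psi(\cI)\geq0.$$
\end{lem}

\begin{proof}
We use the notation of Definition \ref{graph}, and we distinguish two cases.

\smallskip
($K=\emptyset$): Here $\Theta=0$. By Lemma \ref{shape}, we have $\Phi_k=\eps(X_k)$ for $k>r$ and $\Phi_k=-\eps(X_k)$ for $k\leq r$. Equivalently, $\Phi_k=\sum_{j\in X_k}\eps'_j$ for all $k$, where $\eps'_j=\eps_j$ for $j\leq r$ and $\eps'_j=-\eps_j$ for $j>r$.

If $i<k$ are not adjacent, then $|\Phi_k-\Phi_i|$ is at most the size of the symmetric difference of $X_i$ and $X_k$. This size is the number of triples which contain $\{i,k\}$ and span exactly one edge. Each triple spanning exactly one edge contains two nonadjacent pairs, so the nonadjacent pairs contribute at least $-2u$ to $\Psi(\cI)$.

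If $i<k$ are adjacent, then $i\leq r<k$ and the sets $X_i$ and $X_k$ are disjoint. Let $Z=[n]\setminus(X_i\cup X_k)$. Then
$$\Phi_k-\Phi_i=\eps(X_k)+\eps(X_i)=1-\eps(Z)\geq-|Z|.$$
Again $|Z|$ is the number of triples which contain $\{i,k\}$ and span exactly one edge, so the adjacent pairs contribute at least $-u$. Thus $\Psi(\cI)\geq-3u$, while $h_3(\cI)\geq4u$ by Proposition \ref{cubic}. This settles the first case.

\smallskip
($K\neq\emptyset$): Let $\alpha=\eps([1,r])$ and $\alpha'=\eps([p,n])$. Both lie in $\{0,1\}$, and $\Theta=\eps(K)=\alpha+\alpha'-1$. By Lemma \ref{shape}, we may write $K\cup X_k=[\lambda_k,r]$ for a right vertex $k$, and $K\cup X_k=[p,\mu_k]$ for a left vertex $k$. Then
$$\Phi_k=\begin{cases}\alpha-\eps([1,\lambda_k-1])&\text{if }k>r,\\0&\text{if }k\in K,\\-\alpha'+\eps([\mu_k+1,n])&\text{if }k<p.\end{cases}$$
We have
\begin{align*}
\sum_{k>r}(2k-n-1)&=r(n-r)=\tau-\frac{(D-b)^2-1}4,\\
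\sum_{k<p}(n+1-2k)&=(p-1)(n-p+1)=\tau-\frac{(D+b)^2-1}4,
\end{align*}
where $D\pm b$ is odd because $n$ is odd. Setting
$$E=\sum_{k>r}(2k-n-1)\,\eps([1,\lambda_k-1]),\qquad E'=\sum_{k<p}(n+1-2k)\,\eps([\mu_k+1,n]),$$
we find that
\begin{align*}
\Psi(\cI)&=\tau-\alpha\frac{(D-b)^2-1}4-\alpha'\frac{(D+b)^2-1}4-E-E'\\
&\geq\tau-\frac{D^2+b^2-1}2-E-E'.
\end{align*}
Combining this with Proposition \ref{cubic} and substituting $n=m+b$ gives
\begin{equation}\label{main}
3h_3(\cI)+4\Psi(\cI)\geq G+(3b-2)D^2+R+R',
\end{equation}
where
$$G=b^3-4b^2+2b+1+m(m-b),\qquad R=6(bz+u)-4E,\qquad R'=6(bz+u)-4E'.$$

We first claim that $G\geq0$ and
\begin{equation}\label{slack}
G+(3b-2)D^2\geq\tfrac32D^2.
\end{equation}
If $b=1$, then $G=m(m-1)\geq m^2/2\geq D^2/2$, which gives both statements. If $b\geq2$, then (\ref{slack}) follows from $G\geq0$. For $b=2$ we have $m\geq5$ and $G=m(m-2)-3>0$. For $b=3$ we have $m\geq4$ and $G=m(m-3)-2>0$. For $b\geq4$ we have $G\geq b^2(b-4)+2b+1-b^2/4>0$. This proves the claim.

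Next we bound $R$. Let $y$ be the number of right vertices $k$ with $\lambda_k>1$. The number $E$ is a sum of at most $y$ distinct terms of the sequence $n-1,n-3,\ldots,1-n$, and the first $l$ terms of this sequence have sum $l(n-l)$. Therefore $E\leq\tau$, and $E\leq y(n-y)$ if $y\leq(n+1)/2$. We claim that
\begin{equation}\label{count}
bz+u\geq y(n-1-y).
\end{equation}
We may assume that $y>0$. Then $1$ is a left vertex, and $y$ is the number of right vertices not adjacent to $1$. Let $k$ be one of these. For each of the $p-1$ left vertices $j$, either $j$ and $k$ are not adjacent, or $\{1,j,k\}$ is a triple spanning exactly one edge. For each of the $n-r-y$ neighbors $j$ of $1$, the triple $\{1,j,k\}$ spans exactly one edge. All of these pairs and triples are distinct as $j$ and $k$ vary, so $z+u\geq y(m-y)$. Adding $(b-1)z\geq(b-1)y$ gives (\ref{count}).

If $y\leq(n+1)/2$, then $n-y\geq3$ because $n\geq7$. Hence
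$$R\geq6y(n-1-y)-4y(n-y)=2y(n-y-3)\geq0.$$
If $y>(n+1)/2$, then $D=2(n-r)-m\geq2y-n+1>0$. Hence
$$R\geq\tfrac32\bigl((n-1)^2-(2y-n+1)^2\bigr)-(n^2-1)\geq-\tfrac32D^2,$$
where we used $\tfrac32(n-1)^2\geq n^2-1$.

The reflection $j\mapsto n+1-j$ preserves $\eps_j$, $b$, $z$, $u$, and $D^2$, and it exchanges $E$ with $E'$. So the same two bounds hold for $R'$, with $y$ replaced by the number $y'$ of left vertices $k$ with $\mu_k<n$. Since $y+y'\leq m<n+1$, at most one of $y$ and $y'$ exceeds $(n+1)/2$. Thus $R+R'\geq-\tfrac32D^2$, and the lemma follows from (\ref{main}) and (\ref{slack}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
If $n\leq5$, then $h_3(\cP)=h_{n-3}(\cP)\geq\binom n3$ by Lemma \ref{flagform} and Corollary \ref{low}. Let $n\geq7$. By Proposition \ref{average} and Lemma \ref{vanish},
$$3\cdot2^n\,h_3(\cP)=\sum_C\Bigl(3h_3(\cI(C))+4\Psi(\cI(C))\Bigr).$$
Each of the $2^n$ chains with $\cI(C)=\emptyset$ contributes $3\binom n3$, and every other chain contributes a nonnegative amount by Lemma \ref{key}.
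\end{proof}

\begin{rmk}
Our results leave two restricted versions of the question undecided. We do not know whether $h_k(\cP)$ can be negative when $n$ is odd and $4\leq k\leq n-4$. The counterexamples of Theorem \ref{negative} are not lattices, and we also do not know whether the Chow polynomial of an Eulerian lattice can have a negative coefficient.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AHK} K. Adiprasito, J. Huh, and E. Katz. Hodge theory for combinatorial geometries. \emph{Ann. of Math. (2)}, 188(2):381--452, 2018.

\bibitem{Bay} M. M. Bayer. Signs in the $\mathbf{cd}$-index of Eulerian partially ordered sets. \emph{Proc. Amer. Math. Soc.}, 129(8):2219--2225, 2001.

\bibitem{BH1} M. M. Bayer and G. Hetyei. Flag vectors of Eulerian partially ordered sets. \emph{European J. Combin.}, 22(1):5--26, 2001.

\bibitem{BH2} M. M. Bayer and G. Hetyei. Generalizations of Eulerian partially ordered sets, flag numbers, and the M\"obius function. \emph{Discrete Math.}, 256(3):577--593, 2002.

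\bibitem{BiH} L. J. Billera and G. Hetyei. Linear inequalities for flags in graded partially ordered sets. \emph{J. Combin. Theory Ser. A}, 89(1):77--104, 2000.

\bibitem{FFP} T. Faustini, L. Ferroni, and L. Piazza. Stellahedral geometry of partially ordered sets. arXiv:2609.22078, 2026.

\bibitem{FY} E. M. Feichtner and S. Yuzvinsky. Chow rings of toric varieties defined by atomic lattices. \emph{Invent. Math.}, 155(3):515--536, 2004.

\bibitem{FMV} L. Ferroni, J. P. Matherne, and L. Vecchi. Chow functions for partially ordered sets. arXiv:2411.04070, 2024.

\bibitem{FR} L. Ferroni and R. Riccardi. Eulerian posets and $Z$-polynomials. arXiv:2510.17679, 2025.

\bibitem{Karu} K. Karu. The $\mathbf{cd}$-index of fans and posets. \emph{Compos. Math.}, 142(3):701--718, 2006.

\bibitem{Sta92} R. P. Stanley. Subdivisions and local $h$-vectors. \emph{J. Amer. Math. Soc.}, 5(4):805--851, 1992.

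\bibitem{EC1} R. P. Stanley. \emph{Enumerative Combinatorics, Volume 1}. Cambridge University Press, second edition, 2012.

\end{thebibliography}

\end{document}
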